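\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{{\cal F}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\id{{\rm id}}
\def\dist{{\rm dist}}
\def\RE{{\rm Re}\,}
\def\IM{{\rm Im}\,}

\begin{document}

\title{Rotation numbers and long orbits of analytic circle maps in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the rotation number of a real analytic homeomorphism of the circle can be
computed to $n$ binary digits in time polynomial in $n$. No arithmetic condition is imposed, and
critical points are allowed. The bound is uniform in compact families, in particular in the
Arnold family up to and including its critical line. The $N$-th point of an orbit is computed,
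with backward error $2^{-n}$, in time polynomial in $n$ and $\log N$. In every class of finite
smoothness the problem is exponentially hard.
\end{abstract}

\section{Introduction}

The rotation number is the basic invariant of a circle homeomorphism. It describes frequency
locking in forced oscillators and the motion on invariant curves and two-dimensional tori, and
much work has been devoted to its numerical evaluation (see \cite{vv,bruin,sv,dssy} and the
references there). For a lift $F:\R\to\R$, $F(x+1)=F(x)+1$, it is the number $\rho=\rho(F)$
determined by the inequalities
\begin{equation}\label{rot}
|F^N(x)-x-N\rho|<1,\qquad N\geq 1 .
\end{equation}
The standard example is the Arnold family \cite{arn}
\begin{equation}\label{arnold}
F(x)=x+\omega+\frac{b}{2\pi}\sin 2\pi x,\qquad 0\leq b\leq 1 .
\end{equation}
For $b<1$ these maps are diffeomorphisms, and for $b=1$ they have a cubic critical point.

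To obtain $n$ binary digits of $\rho$ from (\ref{rot}) one needs about $2^n$ iterations. The
methods that enclose $\rho$ between neighbouring fractions by means of closest returns, such as
that of \cite{bruin}, are faster. They still follow the orbit step by step, and an enclosure of
length $2^{-n}$ requires a denominator of size at least $2^{n/2}$. Extrapolation \cite{sv} and
weighted averages \cite{dssy} converge much more rapidly. For a fixed analytic diffeomorphism
with Diophantine rotation number, the results of \cite{tl} show that polynomially many iterations
are enough. These estimates rest on a smooth conjugacy to a rotation, and their constants depend
on the conjugacy and on the arithmetic of the unknown number $\rho$. They do not cover Liouville
rotation numbers or critical maps, and they are not uniform in $\omega$.

The purpose of this paper is to decide whether the rotation number is computable in polynomial
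time in the sense of the complexity theory of real functions \cite{ko}. To our knowledge the
answer was not known even for the family (\ref{arnold}). We show that it is positive for all
analytic homeomorphisms.

Let $\F_K$ be the set of increasing lifts $F$ which extend holomorphically to a strip and satisfy
\begin{equation}\label{class}
|F'(z)|\leq K,\qquad |\IM z|<1/K .
\end{equation}
Every orientation preserving analytic homeomorphism has a lift in some $\F_K$, and the family
(\ref{arnold}) lies in $\F_4$. The derivative may have any number of real zeros, of any order,
compatible with (\ref{class}). The map is given by an oracle, which returns its value at a
rational point to a requested number of digits. Time is counted in bit operations. We prove that
for each $K$ there is a deterministic algorithm which, for every $F\in\F_K$ with $|F(0)|\leq 2$,
finds $\rho(F)$ with error at most $2^{-n}$ in time
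\begin{equation}\label{time}
C(K)\,n^{\alpha},
\end{equation}
where $\alpha$ is an absolute constant. In particular, the rotation number of (\ref{arnold}) is a
polynomial time computable function of $(\omega,b)\in[0,1]^2$. We do not try to optimize $\alpha$
or to estimate the dependence on $K$.

The bound (\ref{time}) follows from a result on long orbits. Near a repelling periodic point,
$F^N(x)$ depends on a number of digits of $x$ proportional to $N$, so the error has to be measured
backwards. For $\delta=2^{-n}$ we find a number $y$ such that
\begin{equation}\label{back}
(F-\delta)^N(x)\leq y\leq (F+\delta)^N(x)
\end{equation}
in time polynomial in $n$ and $\log N$. Thus $y$ is the exact $N$-th iterate of $x$ under $F+s$
for some $|s|\leq 2^{-n}$.

The algorithm uses the renormalization of commuting pairs introduced in \cite{fks,orss}. The
return maps $F^q-p$ are stored as piecewise polynomials on small intervals, and each of them is
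computed from the two preceding ones. Renormalization was used to accelerate iteration in the work
of Dudko and Yampolsky \cite{dy} on the Feigenbaum Julia set, where the combinatorics is fixed
and bounded. Two difficulties have to be overcome here. The stored data must remain of polynomial
size for all rotation numbers, also when complex critical points approach the real axis. And a
single renormalization step may consist of exponentially many iterations through several narrow
passages, whose positions and orders of degeneracy are not known in advance.

Section 2 deals with the first difficulty. Its method is that of the real a priori bounds of
Yoccoz, \'Swi\c atek and Herman \cite{yoc,sw,her}. Much stronger complex bounds are known for
critical circle maps \cite{dfdm,yam}. We need only a weak form of them, but we need it uniformly
in $\F_K$, and we prove it directly. In Section 3 we show how to iterate a piecewise polynomial
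map exponentially many times. The jumps are made by Newton interpolation in the time variable.
Interpolation of orbits of near-identity maps was used by Gelfreich and Vieiro \cite{gv}, and long
jumps near a parabolic fixed point by Braverman \cite{brav}. In Section 4 we construct the
algorithm and prove (\ref{back}) and (\ref{time}). We also show that the ends of the $p/q$ locking
interval are computable in time polynomial in $n$ and $\log q$, and that no bound like
(\ref{time}) holds for maps of finite smoothness.

\section{Uniform estimates for return maps}

Throughout the paper $C$ and $c$ denote positive constants which depend only on $K$, and
$A\asymp B$ means $cA\leq B\leq CA$. The class $\F_K$ is invariant under $F\to F+s$ and under
conjugation by translations and by the reflection $x\to -x$.

\subsection{Cross-ratios}

Put $r_0=1/(8K)$. Let $Z$ be the set of zeros of $F'$ in the strip $|\IM z|<4r_0$, counted with
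multiplicities, and let $d(x)=\min(r_0,\dist(x,Z))$. To each $\zeta\in Z$ we attach the real
interval
$$
I_\zeta=\{x:\ |x-\RE\zeta|\leq|\IM\zeta|\}.
$$
The Schwarzian derivative of $F$ is denoted by $SF$.

\begin{lem}\label{local}
The set $Z$ has at most $C$ points modulo $1$. Moreover:

(a) if $J$ is a real interval and $\dist(z,J)\leq\min(|J|,r_0)$, then
$|F'(z)|\leq C|F(J)|/|J|$;

(b) if $x\in\R$, $d(x)>0$ and $|z-x|\leq r_0$, then
$|F'(z)|\leq F'(x)\exp(C|z-x|/d(x))$;

(c) if $x\in\R$ and $F'(x)\neq0$, then
$SF(x)\leq C+\sum_{\zeta:\,x\in I_\zeta}|\IM\zeta|^{-2}$.
\end{lem}
{\it Proof.} The derivatives $F'$ form a compact family of holomorphic functions in the strip
(\ref{class}), and each of them has mean value $1$ on $\R$. Hence $F'$ has at most $C$ zeros in
any disc $|z-x|\leq6r_0$ with real centre, and its integral over any real interval of length
$r_0$ is at least $c$.

Let $P$ be the monic polynomial whose roots are the zeros of $F'$ in $|z-x|<4r_0$. By the maximum
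principle $|F'/P|\leq C$ for $|z-x|\leq6r_0$. Also $|F'/P|\geq c$ at some point of
$|z-x|\leq r_0$. The Harnack inequality now gives
\begin{equation}\label{fact}
F'=Pe^{\varphi},\qquad |\RE\varphi|+|\varphi'|+|\varphi''|\leq C\quad\mbox{for }|z-x|\leq 2r_0 .
\end{equation}
For $|J|\leq r_0$, statement (a) follows from (\ref{fact}) and the equivalence of norms on the
space of polynomials of bounded degree. For $|J|>r_0$ it follows from $|F'|\leq K$ and
$|F(J)|\geq c|J|$. Statement (b) is immediate from (\ref{fact}). Finally,
$$
SF\leq(\log F')''\leq C-\sum_{P(\zeta)=0}\RE (x-\zeta)^{-2}.
$$
The number $-\RE(x-\zeta)^{-2}$ is negative outside $I_\zeta$, and on $I_\zeta$ it is at most
$|\IM\zeta|^{-2}$. This proves (c).

\medskip
For a quadruple ${\bf x}=(x_0<x_1<x_2<x_3)$ put
$$
X({\bf x})=\frac{(x_2-x_0)(x_3-x_1)}{(x_1-x_0)(x_3-x_2)} .
$$
We use the classical fact that a diffeomorphism of $[x_0,x_3]$ with nonpositive Schwarzian
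derivative does not decrease $X$ (\cite{dmvs}, Section IV.1). The next lemma is \'Swi\c atek's
cross-ratio inequality \cite{sw}, with a constant that is uniform in $\F_K$.

\begin{lem}\label{cri}
Let $T=[x_0,x_3]$. Suppose that the intervals $F^i(T)+p$, $0\leq i<m$, $p\in\Z$, cover each point
at most $\mu$ times. Then $X(F^m{\bf x})\geq e^{-C\mu}X({\bf x})$.
\end{lem}
{\it Proof.} Consider first one application of $F$. By Lemma \ref{local}(a), the mean slopes of
$F$ on $[x_0,x_1]$ and $[x_2,x_3]$ are at most $C$ times its mean slopes on $[x_0,x_2]$ and
$[x_1,x_3]$, respectively. Therefore, for every quadruple,
\begin{equation}\label{onestep}
X(F{\bf x})\geq cX({\bf x}).
\end{equation}

Fix a small constant $c_0$. Call $T$ {\it exceptional} if $|T|\geq c_0$, or if $T$ meets some
$I_\zeta$ with $|T|\geq c_0|\IM\zeta|$. If $T$ is not exceptional, then $F'>0$ on $T$, and Lemma
\ref{local}(c) gives $SF\leq2\kappa^2$ on $T$, where
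$$
2\kappa^2=C+\sum_{\zeta:\,I_\zeta\cap T\neq\emptyset}|\IM\zeta|^{-2}.
$$
We choose $c_0$ so that $\kappa|T|\leq1$ for all such $T$. The function $h(x)=\tan\kappa(x-x_0)$
has $Sh=2\kappa^2$, so $F\circ h^{-1}$ has nonpositive Schwarzian derivative. Since
$1\leq h'/\kappa\leq1+C\kappa^2|T|^2$ on $T$, we obtain
\begin{equation}\label{smallstep}
\log\frac{X({\bf x})}{X(F{\bf x})}\leq C\kappa^2|T|^2\leq
C\Big(|T|+\sum_{\zeta:\,I_\zeta\cap T\neq\emptyset}\frac{|T|}{|\IM\zeta|}\Big).
\end{equation}

Now apply these bounds to the intervals $F^i(T)$. Their total length is at most $\mu$. At most
$\mu$ of them contain, modulo $1$, a given real zero of $F'$. Let $\zeta$ be a non-real zero, and
let $2I_\zeta$ be the concentric interval of twice the length. An interval which meets $I_\zeta$
and has length at least $c_0|\IM\zeta|$ covers a part of $2I_\zeta$ of length at least
$c_0|\IM\zeta|$. Shorter intervals which meet $I_\zeta$ lie in $2I_\zeta$. It follows that at most
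$C\mu$ of the intervals $F^i(T)$ are exceptional, and that the sum of the right hand sides of
(\ref{smallstep}) over the others is at most $C\mu$. Together with (\ref{onestep}) this proves
the lemma.

\subsection{Admissible pairs}

For $v=(q_v,p_v)\in\Z^2$ put
$$
F_v=F^{q_v}-p_v,\qquad \la v\ra=q_v\rho-p_v .
$$
Then $F_{v+v'}=F_v\circ F_{v'}$, and $\la v\ra$ is the rotation number of $F_v$. Consequently,
\begin{equation}\label{order}
\la v\ra<\la v'\ra\quad\Longrightarrow\quad F_v(x)<F_{v'}(x)\ \mbox{ for all }x .
\end{equation}
A basis $(u,w)$ of $\Z^2$ will be called {\it admissible} if
$$
0\leq q_u\leq q_w,\qquad \la u\ra\neq0,\qquad -1\leq\la w\ra/\la u\ra\leq0 .
$$
Consecutive convergents of $\rho$ give such pairs. The case $\la w\ra=0$ is allowed, so rational
rotation numbers need no separate treatment. For an admissible pair we write
$$
U=F_u,\qquad W=F_w,\qquad L(x)=|U^2(x)-x|,\qquad \ell_*=\min_x|U(x)-x|,
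$$
and $H=2+\log^+(1/\ell_*)$. In the proofs we assume, after a reflection, that
$\beta=\la u\ra>0$. Then $\beta'=-\la w\ra\in[0,\beta]$, and $q_w\beta+q_u\beta'=1$.

Let $E=\{v:\ 0\leq q_v<q_w\}$. For $v\in E$ exactly one of the vectors $v+u$, $v+u-w$ lies in
$E$. Call it the successor of $v$. The first coordinate of successive vectors runs through all
residues modulo $q_w$, and $q_w$ steps add $q_wu-q_uw=(0,-1)$. Hence $E$ is a single sequence,
along which $\la v\ra$ increases by steps between $\beta$ and $2\beta$. From (\ref{order}) we
obtain, for every $y$ and $k\geq1$:

(M) the intervals $F_v([y,U^ky])$, $v\in E$, cover each point at most $k+1$ times;

(Cov) the intervals $F_v([y,U^3y))$, $v\in E$, cover $\R$.

\begin{lem}\label{real}
For an admissible pair, $L(x')\asymp L(x)$ whenever $x'$ lies between $U^{-4}x$ and $U^4x$.
Moreover,
\begin{equation}\label{der}
(F^j)'(x)\leq C\,L(F^jx)/L(x),\qquad 0\leq j\leq q_w .
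\end{equation}
\end{lem}
{\it Proof.} We follow Herman's argument \cite{her}. Put $\ell(y)=Uy-y$, and let $y_*$ be a point
where $\ell$ is minimal. The cross-ratio of $(U^{-1}y,y,Uy,U^2y)$ equals
$$
\left(1+\frac{\ell(y)}{\ell(U^{-1}y)}\right)\left(1+\frac{\ell(y)}{\ell(Uy)}\right),
$$
and at $y_*$ it is at most $4$. By (M) and Lemma \ref{cri},
\begin{equation}\label{adj}
\ell(y)\leq C\ell(U^{\pm1}y)\quad\mbox{for }y=F^{-i}y_*+p,\quad 0\leq i\leq21q_w,\ p\in\Z .
\end{equation}
Given $x$, property (Cov) provides such a point $y$ with $10q_w<i\leq11q_w$ and $y\leq x<U^3y$.
Then (\ref{adj}) applies to all the points $U^jy$, $|j|\leq10$. Thus the intervals
$[U^jy,U^{j+1}y]$, $|j|\leq10$, have comparable lengths. If $U^{-4}x\leq x'\leq U^4x$, then
$[x',U^2x']$ contains one of these intervals and is covered by three of them. This proves the
first statement.

Next apply Lemma \ref{cri} to ${\bf x}=(x,x+h,U^2x,U^4x)$ and let $h\to0$. By the first statement
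$\lim hX({\bf x})\asymp L(x)$. If $(F^j)'(x)\neq0$, then also
$\lim hX(F^j{\bf x})\asymp L(F^jx)/(F^j)'(x)$. This gives (\ref{der}).

\begin{lem}\label{complex}
For an admissible pair and every real $x$, the map $W$ extends holomorphically to the disc
$|z-x|<cL(x)/H$, and there $|W(z)-z|\leq CL(x)$.
\end{lem}
{\it Proof.} Put $x_i=F^ix$, $J_i=[x_i,U^2x_i]$ and $L_i=|J_i|$. Then $F(J_i)=J_{i+1}$, and
$\sum_{i<q_w}L_i\leq3$ by (M). In particular $L\leq3$ everywhere. By Lemma \ref{real} there is
$c_1\in(0,1]$ such that the $c_1L_i$-neighbourhood of $x_i$ lies in $[U^{-2}x_i,U^2x_i]$.

Call an index $i<q_w$ {\it critical} if $d(x_i)\leq c_1L_i$. For such an index either
$L_i\geq r_0$, or $[U^{-2}x_i,U^2x_i]$ contains the real part of a point of $Z$. By (M) there are
at most $C$ critical indices. For a non-critical index $d(y)+\ell_*\leq Cd(x_i)$ on $J_i$.
Therefore,
\begin{equation}\label{sum}
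\sum_{i\ {\rm non\mbox{-}critical}}\frac{L_i}{d(x_i)}\leq C\int_0^1\frac{dy}{d(y)+\ell_*}\leq CH .
\end{equation}

Let $z_i=F^iz$, $t_i=|z_i-x_i|/L_i$ and $t^*=r_0/(3H)$. Suppose that $j\leq q_w$ and that
$t_i\leq t^*$ for $i<j$. At a critical index Lemma \ref{local}(a) gives $t_{i+1}\leq Ct_i$. At
the other indices Lemma \ref{local}(b) gives
$$
t_{i+1}\leq t_i\,\frac{F'(x_i)L_i}{L_{i+1}}\,\exp\left(\frac{Ct^*L_i}{d(x_i)}\right).
$$
By (\ref{der}), the product of the fractions $F'(x_i)L_i/L_{i+1}$ over any block of consecutive
indices is at most $C$. The non-critical indices form at most $C$ blocks. By (\ref{sum}), the
product of all the exponentials is at most $C$. Hence $t_j\leq C_2t_0$ with a constant
$C_2\geq1$. If $t_0\leq t^*/C_2$, we conclude by induction that all $z_j$, $j\leq q_w$, are
defined and satisfy $t_j\leq t^*$. In particular $|W(z)-W(x)|\leq L(Wx)$. Finally,
$U^{-2}x<Wx<Ux$ by (\ref{order}). So both $L(Wx)$ and $|Wx-x|$ are at most $CL(x)$, and the lemma
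is proved.

\begin{theo}\label{apriori}
For $N\geq1$ put $\Lambda=\lceil C\log^22N\rceil$ and $\lambda=2^{-\Lambda}$, where $C$ is large
enough. Then for every $F\in\F_K$ and every admissible pair with $q_w\leq N$:

(i) $|U(x)-x|\geq\lambda$ for all $x$;

(ii) $(F^j)'(x)\leq1/\lambda$ for all $x$ and $0\leq j\leq q_w$;

(iii) if $I$ is the interval between $0$ and $U(0)$, then $W$ is holomorphic and bounded by $C$ in
the complex $|I|/\Lambda$-neighbourhood of $I$.
\end{theo}
{\it Proof.} In view of Lemmas \ref{real} and \ref{complex} and the inequalities
$\ell_*\leq L\leq3$, it is enough to show that $H\leq C\log^22q_w$. If $q_u=0$, then
$U=\id\pm1$ and $H=2$. Otherwise put $a=\lfloor q_w/q_u\rfloor$ and $t=w-au$. Since
$\la t\ra=-a\beta-\beta'$, the pair $(t,u)$ is admissible. We mark the quantities which belong
to it by a tilde.

The following estimate is a form of Yoccoz's lemma on almost parabolic maps (see \cite{dfdm}).
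Fix $x$, and put $\psi=U-\id>0$ and $m=2a+3$. By (\ref{order}) and Lemma \ref{real},
$$
U^mx-x>F_t^{-2}x-x\geq c\widetilde L(x).
$$
Lemma \ref{complex} for $(t,u)$ and the Cauchy inequalities show that
$|\psi''|\leq B=C\widetilde H^2/\widetilde L(x)$ within distance $c\widetilde L(x)/\widetilde H$
of $x$. Put $h=1/(2mB)$. Increasing the constant in $B$, we may assume that $h$ is less than this
distance and less than $U^mx-x$. For $0\leq s\leq h$ we have
$$
\psi(x+s)\leq\psi(x+s)+\psi(x-s)\leq2\psi(x)+Bh^2 .
$$
The orbit of $x$ leaves $[x,x+h]$ in at most $m$ steps, so $m(2\psi(x)+Bh^2)\geq h$. Thus
$\psi(x)\geq1/(8m^2B)$. This means that $\ell_*\geq c\,\widetilde\ell_*/(a\widetilde H)^2$, and
therefore
\begin{equation}\label{rec}
H\leq\widetilde H+2\log\widetilde H+2\log a+C .
\end{equation}

The passage from $(u,w)$ to $(t,u)$ is a step of the Euclidean algorithm for $(q_u,q_w)$. It
terminates after at most $C\log2q_w$ steps, and the product of the quotients $a$ is at most
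$q_w$. Let $H^*$ be the largest value of $H$ that occurs. Summing (\ref{rec}) we get
$$
H^*\leq C\log(2q_w)\,(1+\log H^*)\leq 2C\log(2q_w)\sqrt{H^*},
$$
which proves the theorem.

\medskip
A {\it $\delta$-chain} of length $j$ for a map $G$ is a sequence $x_0,\ldots,x_j$ with
$|x_{i+1}-G(x_i)|\leq\delta$. It follows from (ii) that a $\delta$-chain for $F$ satisfies
\begin{equation}\label{shadow}
|x_j-F^j(x_0)|\leq j\delta/\lambda,\qquad j\leq q_w .
\end{equation}

We shall also need a modulus of continuity for $\rho$. H\"older estimates are known for families
of diffeomorphisms \cite{gr} and for families of critical maps \cite{gs}. The following bound is
weaker, but it holds in the whole class $\F_K$.

\begin{theo}\label{modulus}
If $F\in\F_K$, $M$ is a positive integer and $0<\delta\leq\exp(-C\log^22M)$, then
$$
\rho(F+\delta)-\rho(F-\delta)\leq3/M .
$$
\end{theo}
{\it Proof.} Otherwise the interval $[\rho(F-\delta),\rho(F+\delta)]$ contains two consecutive
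Farey fractions $p/q<p'/q'$ of order $M$. By continuity, $\rho(F+s)=(p+p')/(q+q')$ for some
$|s|\leq\delta$. The pair $u=(q,p)$, $w=(q+q',p+p')$ is admissible for $F+s$, with $\la u\ra>0$.
Orbits of $F-\delta$ are $2\delta$-chains for $F+s$. Theorem \ref{apriori}(i) with $N=2M$ and
(\ref{shadow}) give
$$
(F-\delta)^q(x)-p-x\geq\lambda-2M\delta/\lambda>0
$$
for all $x$. Hence $\rho(F-\delta)>p/q$, which is a contradiction.

\section{Long iterates of piecewise polynomial maps}

This section is independent of the preceding one. By a {\it table} on an interval $I$ we mean a
partition of $I$ into $P$ pieces with rational ends, together with a polynomial of degree at most
$D$, $D\geq1$, with rational coefficients on each piece. We regard it as a function $g$ on $I$.
At a common end of two pieces either value may be used.

\begin{lem}\label{jump}
Let $G$ be an increasing function on a compact interval $I$, and let $g$ be a table with
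$|g-G|\leq\e$, where $\e>0$ is rational. Let $x_0\in I$ be a rational point with
$G(x_0)\leq x_0$, and let $m\geq1$. Then there is a nonincreasing $4\e$-chain $x_0,\ldots,x_j$
for $G$ such that $j\leq m$, the points $x_0,\ldots,x_{j-1}$ lie in $I$, and either $j=m$ or
$x_j\notin I$. The numbers $j$ and $x_j$ are computed in time polynomial in the bit lengths of
$g,\e,x_0$ and $m$.
\end{lem}
{\it Proof.} The chain is built in rounds, and only the last point of each round is computed. The
process stops when $m$ steps have been made or the chain has left $I$. At the beginning of a
round the current point $x$ satisfies
\begin{equation}\label{inv}
G(x)\leq x+2\e .
\end{equation}
Let $\psi$ be the polynomial $g-\id$ on the piece which contains $x$, and put $\eta=-\psi(x)$.

If $\eta\leq3\e$, then $|G(x)-x|\leq4\e$, and we complete the chain by repeating $x$. Suppose that
$\eta>3\e$. Let $r$ be the largest of the numbers $2^i\e$, $i\geq0$, which does not exceed the
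distance from $x$ to the ends of the piece and satisfies
\begin{equation}\label{radius}
\sum_{k\geq1}|\psi^{(k)}(x)|\,r^k/k!\leq\eta/2 .
\end{equation}
If there is no such number, put $r=0$.

If $r<44\eta$, the round consists of one step, from $x$ to a rational point within $\e$ of $g(x)$.
If $r\geq44\eta$, let $k$ be the smaller of $\lfloor r/(44\eta)\rfloor$ and the number of
remaining steps. The round then consists of the exact iterates $g(x),\ldots,g^k(x)$, the last of
which is replaced by a rational point within $\e$ of it. By (\ref{radius}), each exact step is to
the left and has length between $\eta/2$ and $3\eta/2$. So all these points lie within $r/2$ of
$x$.

In both cases the sequence decreases, and each of its terms differs by at most $2\e$ from the
value of $G$ at the preceding term. Since $G$ is increasing, (\ref{inv}) holds at the new point.

\medskip\noindent{\bf Cost of a round.}
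We have to compute $g^k(x)$ when $k\leq r/(44\eta)$. Put $J=\lceil\log_2(2r/\e)\rceil$. If
$k\leq J$, we iterate directly. Let $k>J$, and put $\Delta\phi=\phi\circ g-\phi$, where $g$ now
denotes the polynomial $\id+\psi$. In the disc $|z-x|\leq r$ we have $|\psi|\leq2\eta$. Suppose
that $|\phi|\leq M$ in a concentric disc of radius $s\leq r$, and that $4\eta\leq h<s$. Then the
Cauchy inequality gives $|\Delta\phi|\leq4\eta M/h$ in the disc of radius $s-h$. We apply this $J$
times with $h=r/(2J)$, starting from $\phi(z)=z-x$, and obtain
$$
|\Delta^J\phi(z)|\leq(8J\eta/r)^Jr,\qquad |z-x|\leq r/2 .
$$
Newton's formula for the sequence $y_i=g^i(x)$ reads
$$
y_k=\sum_{i<J}\binom{k}{i}\Delta^iy_0+\sum_{i=0}^{k-J}\binom{k-1-i}{J-1}\Delta^Jy_i ,
$$
where $\Delta$ is the forward difference and $\Delta^Jy_i=(\Delta^J\phi)(y_i)$. The coefficients
in the second sum add up to $\binom kJ\leq(ek/J)^J$. Therefore this sum is at most
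$$
(8ek\eta/r)^Jr\leq2^{-J}r\leq\e/2
$$
in absolute value. The first sum involves only $y_0,\ldots,y_{J-1}$. As $|g'|\leq2$ for
$|z-x|\leq r/2$, it is found with error $\e/4$ by direct iteration with
$O(J\log2k+|\log\e|)$ digits. We round the result to a multiple of $\e/4$, and do the same after
single steps. Thus every round takes polynomial time.

\medskip\noindent{\bf Number of rounds.}
Let $Y$ consist of the ends of the pieces and the complex roots of all the nonzero polynomials
$\psi$. It has at most $P(D+1)+1$ points. If $d=\dist(x,Y)>0$, then factorization of $\psi$ shows
that the left hand side of (\ref{radius}) is at most $\eta((1+r/d)^D-1)$. This is less than
$\eta/2$ for $r\leq d/(3D)$. Hence $\max(r,\e)\geq d/(6D)$.

A round of the first kind moves the point by at least $2\eta/3$. A round of the second kind moves
it by at least $k\eta/2-\e\geq k\eta/6$. So every round except the last one moves the point by at
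least $\max(r,\e)/528$. The function $\sigma(y)=\dist(y,Y)+\e$ is $1$-Lipschitz. It follows that
the integral of $dy/\sigma(y)$ over the interval traversed in such a round is bounded below by an
absolute constant times $1/D$. These intervals do not overlap, and
$$
\int_I\frac{dy}{\sigma(y)}=O\big(PD\log(2+|I|/\e)\big).
$$
Thus there are $O(PD^2\log(2+|I|/\e))$ rounds. The lemma is proved.

\section{The renormalization algorithm}

Adding an integer to $F$ changes the problems below in an obvious way, so we assume that
$|F(0)|\leq2$. Let $n\geq1$ and $\delta=2^{-n}$. By monotonicity, the ends of the $\delta$-chains
for $F$ of length $s$ which start at $x$ fill the interval
$$
R_s(x)=[(F-\delta)^s(x),\,(F+\delta)^s(x)] .
$$

\medskip\noindent{\bf Problem I.} {\it Given $n$, $N$ and a rational point $x\in[0,1]$, find a
rational point of $R_N(x)$.}

\medskip\noindent{\bf Problem II.} {\it Given $n$, find a rational number which differs from
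$\rho(F)$ by at most $2^{-n}$.}

\medskip
In this section ``polynomial time'' means a bound $C(K)S^{\alpha}$, where $\alpha$ is an absolute
constant and $S$ is $n$ plus the bit length of the other input. Finitely many constants depending
on $K$ are built into the algorithms.

\subsection{Long orbits}

It is enough to be able to cover half of the required time.

\begin{lem}\label{half}
Given $n$, $N$ and $x$, one can find in polynomial time an integer $s$ with $N/2\leq s\leq N$ and
a point of $R_s(x)$.
\end{lem}
{\it Proof.} After a translation, $x=0$. Let $\Lambda$ and $\lambda$ be as in Theorem
\ref{apriori}. The algorithm has at most $C\log2N$ stages, numbered from $0$. Put
$$
\gamma=\frac{\lambda}{32\Lambda D^2},\qquad A=\frac{C_0DN}{\lambda},\qquad \e_k=A^{k+1}2^{-D},
$$
where $C_0$ is a large integer constant and $D=\lceil C_1(n+\log^32N)\rceil$. For $C_1$ large
enough, the accuracy $\e=\e_k$ of every stage satisfies
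\begin{equation}\label{small}
N\e/\lambda\leq A\e\leq\min(\gamma,\delta)/100 .
\end{equation}
Indeed, this only requires $D\geq n+C\log^32N+C\log(2N)\log D$.

An {\it $\e$-table for $G$ over $I$} will mean a table of degree $D$, with at most $8\Lambda$
pieces, which approximates $G$ with error at most $\e$ on the $\gamma$-neighbourhood of $I$. Its
coefficients are always rounded, so that its bit length is polynomial in $D$.

\medskip\noindent{\bf Construction of tables.}
Let $(u,w)$ be admissible with $q_w\leq N$, and let $I$ be the interval between $0$ and $U(0)$.
Then $|I|\geq\lambda$. Suppose that $U(0)$ is known with error $\e\leq\gamma$. Divide the
corresponding approximation of $I$ into $8\Lambda$ equal pieces. By Theorem \ref{apriori}(iii), on
each doubled piece $W$ differs from its Taylor polynomial of degree $D$ by at most $C2^{-D}$.

Interpolate $W$ on each piece at sufficiently accurate rational approximations to the $D+1$
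Chebyshev nodes. The Lebesgue constant of these nodes is $O(D)$. By Chebyshev's inequality for the
growth of a polynomial, it remains $O(D)$ when the piece is extended at both ends by $D^{-2}$
times its length. This extension is at least $2\gamma$. Hence values of $W$ at the nodes with
error $\e'$ yield a table for $W$ over $I$ with error at most
\begin{equation}\label{interp}
CD(2^{-D}+\e').
\end{equation}

\medskip\noindent{\bf The data of a stage.}
At stage $k$ we have a basis $(u,w)$ with $0\leq q_u\leq q_w\leq N$ such that
\begin{equation}\label{signs}
F_w(0)<0<F_{u+w}(0)<F_u(0),
\end{equation}
or such that all these inequalities are reversed. We also have $\e_k$-tables for $W$ over the
interval $I$ between $0$ and $U(0)$, and for $U$ over the interval $I'$ between $0$ and $W(0)$.
Inequalities (\ref{signs}) imply $\la w\ra\leq0\leq\la u\ra+\la w\ra$. The numbers $\la u\ra$ and
$\la w\ra$ cannot both vanish, so the pair is admissible.

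To start, compute $F(0)$ with error $\delta/4$. If the result is within $\delta/2$ of an integer
$p$, then $Np\in R_N(0)$ and we stop. Otherwise $F(0)$ is not an integer, and we know
$p=\lceil F(0)\rceil$. Take $u=(0,-1)$ and $w=(1,p)$. Then (\ref{signs}) holds and $U=\id+1$. By
(\ref{interp}), the oracle gives an $\e_0$-table for $W=F-p$ over $[0,1]$.

We now describe one stage, assuming (\ref{signs}). The other case is its mirror image. Write
$\e=\e_k$. If $2q_w\geq N$, we output $s=q_w$ and the table value of $W(0)$ plus $p_w$. Otherwise
put $m=\lfloor(N-q_u)/q_w\rfloor$. Then $m\geq1$ and
\begin{equation}\label{enough}
N/2<q_u+mq_w\leq N .
\end{equation}
We shall use the following observation. Let $x_0,\ldots,x_j$, $j\geq1$, be a $(3\delta/4)$-chain
for $W$ with $|x_0-U(0)|\leq2\e$. Since $W'\leq1/\lambda$, it remains a $\delta$-chain when $x_0$
is replaced by $U(0)$. Therefore,
\begin{equation}\label{reach}
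x_j+p\in R_q(0),\qquad (q,p)=u+jw .
\end{equation}

\medskip\noindent{\bf The partial quotient.}
Let $b$ be the table value of $U(0)$, and let $g$ be the table for $W$. As $WU(0)<U(0)$, we have
$W(b)-b\leq2\e/\lambda$. If $g(b)-b\geq-\delta/2$, then the constant sequence $b,\ldots,b$ is a
$(3\delta/4)$-chain for $W$. In this case (\ref{reach}) with $j=m$ and (\ref{enough}) give the
output.

Otherwise put $G_\pm=W\pm5\e$ and $x_0^\pm=b\pm\e$. By (\ref{small}),
$G_\pm(x_0^\pm)\leq x_0^\pm$. So Lemma \ref{jump} applies to $G_\pm$ and $x_0^\pm$ on the interval
$[0,b+\e]$. The resulting sequences $x_i^\pm$ are $9\e$-chains for $W$. By monotonicity, as long
as they are defined,
\begin{equation}\label{encl}
x_i^-<W^iU(0)<x_i^+,\qquad i\geq1 .
\end{equation}

First run the lower chain with length $m$. If it makes all $m$ steps, then (\ref{reach}) and
(\ref{enough}) again give the output. If not, it stops at an index $j<m$ with
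$x_j^-<0\leq x_{j-1}^-$. Then $W^iU(0)>0$ for all $i<j$. Now run the upper chain with length $j$.
By (\ref{encl}) it makes all $j$ steps. There are two possibilities.

If $x_j^+\geq0$, apply (\ref{reach}) to both chains. Since $R_q(0)$ is an interval, it contains
$p$, where $(q,p)=u+jw$. Thus $0$ lies on a periodic $\delta$-chain, and $lp\in R_{lq}(0)$ for
every $l\geq1$. We take $l=\lfloor N/q\rfloor$ and output $s=lq$ and the point $lp$.

If $x_j^+<0$, then $W^jU(0)<0<W^{j-1}U(0)$. By (\ref{signs}), $a=j-1$ is at least $1$. The pair
$$
u'=w,\qquad w'=u+aw
$$
satisfies the reversed inequalities (\ref{signs}), and $q_{u'}\leq q_{w'}\leq N$. It is the pair
of the next stage. Note that its signs have been certified for the exact map $F$, so Theorem
\ref{apriori} applies to it.

\medskip\noindent{\bf The new tables.}
The interval between $0$ and $F_{w'}(0)$ is contained in $I$. Hence the table for $W$ serves as
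the new table for $F_{u'}$. It remains to tabulate $F_{w'}=W^aU$ over $I'=[W(0),0]$.

Let $x$ be an interpolation node, so that $\dist(x,I')\leq\e$. By Theorem \ref{apriori}(i) for the
new pair, $W<\id$ everywhere. Apply Lemma \ref{jump} to $W$ on $[-\gamma/2,b+\gamma/2]$, with
length $a$, starting from the table value of $U(x)$. By Theorem \ref{apriori}(ii) for the new
pair, all the maps $W^i$ and $W^iU$, $i\leq a$, have derivative at most $1/\lambda$. Hence the
$i$-th term of the chain differs from $W^iU(x)$ by at most $(4i+1)\e/\lambda\leq5N\e/\lambda$. For
$i<a$ we have
$$
W^iU(I')=[W^{i+1}U(0),W^iU(0)]\subset I .
$$
So for $i<a$ the $i$-th term lies within $6N\e/\lambda$ of $I$, and by (\ref{small}) the chain
does not stop early. Its last term gives $F_{w'}(x)$ with error $5N\e/\lambda$. By
(\ref{interp}) we obtain a table with error at most $CD(2^{-D}+5N\e/\lambda)$. This is at most
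$A\e=\e_{k+1}$ if $C_0$ is large enough.

Since $q_{u'}=q_w$ and $q_{w'}\geq q_u+q_w$, the denominators grow at least as fast as the
Fibonacci numbers. Thus the algorithm stops after at most $C\log2N$ stages. Each stage consists of
$O(\Lambda D)$ applications of Lemma \ref{jump} and $O(\Lambda)$ interpolations, all with data of
bit length polynomial in $D$. The lemma is proved.

\begin{theo}\label{orbit}
For every $K$, Problem I is solvable in polynomial time, uniformly in $F\in\F_K$.
\end{theo}
{\it Proof.} Apply Lemma \ref{half}, then apply it to the point obtained and the remaining time
$N-s$, and so on. Each application at least halves the remaining time and adds only polynomially
many digits to the point. A concatenation of $\delta$-chains is a $\delta$-chain. So after at most
$1+\log_2N$ applications we have a point of $R_N(x)$.

\medskip\noindent{\bf Remark.} If $\rho(F)$ is Diophantine, then there is an admissible pair with
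$N\leq q_w\leq(2N)^{O(1)}$, where the exponent depends on $\rho(F)$. In that case (\ref{shadow})
shows that the point $F^N(x)$ itself is computed to $n$ digits in time polynomial in $n$ and
$\log N$. This includes maps with critical points, which are not smoothly conjugate to rotations.

\subsection{Rotation numbers and locking intervals}

\begin{theo}\label{main}
For every $K$, Problem II is solvable in time $C(K)n^{\alpha}$, uniformly in $F\in\F_K$.
\end{theo}
{\it Proof.} Put $N=2^{n+2}$. By Theorem \ref{modulus} there is $n'\leq Cn^2$ such that
$\rho(F+\delta)-\rho(F-\delta)\leq3/N$ for $\delta=2^{-n'}$. Solve Problem I for $n'$, $N$ and
$x=0$, and let $y$ be the result. By (\ref{rot}),
$$
\rho(F-\delta)-1/N<y/N<\rho(F+\delta)+1/N .
$$
Since $\rho(F)$ lies between $\rho(F-\delta)$ and $\rho(F+\delta)$, we get
$|y/N-\rho(F)|\leq4/N=2^{-n}$. The theorem is proved.

\medskip
For a fraction $p/q\in[0,1]$, the set of $s$ with $\rho(F+s)=p/q$ is a closed interval
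$[s_-,s_+]$. For the family (\ref{arnold}) it is a section of an Arnold tongue.

\begin{theo}
The numbers $s_\pm$ are computable with error $2^{-n}$ in time polynomial in $n$ and $\log q$,
uniformly in $F\in\F_K$.
\end{theo}
{\it Proof.} We have $(F+s_+)^q-p\geq\id$, since otherwise the rotation number would be at most
$p/q$ for some $s>s_+$. Let $h=2^{-n-2}$. If $s\geq s_++h$, then $(F+s)^q-p\geq\id+h$, and so
$\rho(F+s)\geq(p+h)/q$. If $s\leq s_+$, then $\rho(F+s)\leq p/q$. Hence a value of $\rho(F+s)$
with error $h/(4q)$ certifies at least one of the inequalities $s>s_+$ and $s<s_++h$. Bisection
with $O(n)$ applications of Theorem \ref{main} gives $s_+$. The number $s_-$ is found in the same
way.

\medskip
Finally, we show that analyticity cannot be replaced by finite smoothness.

\begin{theo}
Let $\nu\geq1$ be an integer. A deterministic algorithm which solves Problem II for all lifts with
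$\|F-\id\|_{C^\nu}\leq1/2$ makes, for large $n$, at least $c(\nu)2^{n/\nu}$ queries to the oracle
in the worst case.
\end{theo}
{\it Proof.} Run the algorithm on the rotation $F=\id+h$ with $h=2^{2-n}$, and suppose that it
makes at most $M$ queries, $M\geq1$. Some open arc of length $1/M$ contains no query point. Let
$\chi$ be a smooth periodic function which vanishes outside this arc, has maximum $1$, and
satisfies $\|\chi\|_{C^\nu}\leq C(\nu)M^\nu$. If $M<c(\nu)2^{n/\nu}$, then $F-h\chi$ belongs to
the class and admits the same oracle answers as $F$. It has a fixed point, so its rotation number
is $0$, whereas $\rho(F)=4\cdot2^{-n}$. The output is therefore wrong for one of the two maps.

\end{document}
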